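\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathrm{E}_p}
\newcommand{\ks}{\mathsf{ks}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\lims}{\varlimsup}
\newcommand{\limi}{\varliminf}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
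\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\title[A short proof of the BBM-type relations]{A short proof\\ of the Bourgain--Brezis--Mironescu type relations\\ for mappings between singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of R.~D.~Oleinik on nonlocal functionals of metric-valued maps. The first compares these functionals with the Cheeger energy. The second says that their densities converge almost everywhere and in $\Leb^1$. We compute the pointwise limit by a change of variables in one bi-Lipschitz chart, and we deduce the $\Leb^1$ convergence from the upper bound that proves the first theorem. As by-products, strong rectifiability is weakened to rectifiability, and two of the seven conditions on the mollifiers are dropped.
\end{abstract}

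\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
J.~Bourgain, H.~Brezis, and P.~Mironescu \cite{BBM} recovered the Sobolev $p$-energy of a function on a smooth Euclidean domain as a limit of double integrals of its difference quotients. J.~D\'avila \cite{Dav} did the same for the total variation. On a doubling metric measure space with a Poincar\'e inequality, the identity gives way to a two-sided estimate. This was shown by S.~Di~Marino and M.~Squassina \cite{DS} for fractional kernels, and by P.~Lahti, A.~Pinamonti, and X.~Zhou \cite{LPZ} for more general ones. Exact limits, under assumptions on the tangent spaces, are due to W.~G\'orny \cite{Gor} and to B.-X.~Han and A.~Pinamonti \cite{HP}.

R.~D.~Oleinik \cite{O1} proved results of both kinds for maps into an arbitrary metric space and for every $p\geq1$. His two-sided estimate uses a pointwise inequality and discrete convolutions. So does its later extension to non-monotone mollifiers \cite{O2}, which we do not treat. His exact limit rests on the theory of N.~Gigli and A.~I.~Tyulenev \cite{GT}, in which a map is differentiated along an aligned sequence of atlases whose bi-Lipschitz constants tend to one. Our purpose is to prove both theorems of \cite{O1} directly from textbook real analysis.

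\subsection{Results}
Let $(\X,\sd,\m)$ be a metric measure space, let $p\in[1,+\infty)$, and let $\rho_\delta\colon\X\times\X\to[0,+\infty)$, $\delta\in(0,1)$, be Borel functions. For a map $f$ from an open set $\Omega\subseteq\X$ to a metric space $(\Y,\sd_\Y)$, put
\[
\sd_f(x,y)\coloneqq\sd_\Y\big(f(x),f(y)\big),\qquad
I_\delta(x)\coloneqq\int_\Omega \sd_f(x,y)^p\rho_\delta(x,y)\D\m(y).
\]
The terms used below are defined in Section~\ref{s:prelim}. Every $p$-admissible family in the sense of \cite{O1} satisfies (M1)--(M3), every strongly $p$-admissible family satisfies (M1)--(M4), and every strongly rectifiable space is rectifiable. Hence the next two statements contain \cite[Theorems 1.1 and 1.2]{O1}.

\begin{theo}\label{t:1}
Let $\X$ be a locally complete, connected, internally doubling metric measure space with an internal $p$-Poincar\'e inequality, and let $(\rho_\delta)$ satisfy {\rm(M1)--(M3)}. Let $\Omega\Subset\X$ be an open set with the strong $p$-extension property. Then, for every metric space $\Y$ and every $f\in\Leb^p(\Omega,\Y)$,
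\[
\frac1C\,\E[f](\Omega)\leq\limi_{\delta\searrow0}\int_\Omega I_\delta\D\m\leq\lims_{\delta\searrow0}\int_\Omega I_\delta\D\m\leq C\,\E[f](\Omega),
\]
where $C$ depends only on $p,C_D,C_P,\lambda,C_M$.
\end{theo}

\begin{theo}\label{t:2}
Let $\X$ be as in Theorem~\ref{t:1} and rectifiable, and let $(\rho_\delta)$ satisfy {\rm(M1)--(M4)}. Let $\Omega\Subset\X$ be any open set, let $\Y$ be a metric space, and let $f\in\mathrm{W}^{1,p}(\X,\Y)$. Then, as $\delta\searrow0$, the functions $I_\delta$ converge $\m$-a.e.\ in $\Omega$ and in $\Leb^1(\Omega)$ to a non-negative function $\epsilon_p[f]\in\Leb^1(\Omega)$.
\end{theo}

From \cite{O1} we keep the comparison of $I_\delta$ with Korevaar--Schoen densities, the tail estimate (see also \cite{LPZ}), and the pointwise inequality, which is a form of the telescoping argument of \cite{HK}. The proof is shortened in four places.

\begin{itemize}
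\item \emph{One chart replaces the aligned atlases.} As in \cite{GT}, we cut $f$ into Lipschitz pieces and use metric differentials. But we differentiate the inverse of the chart as well as the map. The distortion of the chart then causes no error, and the limit is obtained by one change of variables. This way of using a chart goes back to the work of B.~Kirchheim on Hausdorff densities \cite{Kir}; see also \cite{AK,CDJPS}. No result of \cite{GT} is needed.
\item \emph{One upper bound serves both theorems.} We bound $\int_EI_\delta\D\m$ for Borel sets $E$. The choice $E=\Omega$ gives the upper estimate in Theorem~\ref{t:1}. The complement of an Egorov set gives the $\Leb^1$ convergence in Theorem~\ref{t:2}, so the triple limit in (M4) is never taken under an integral sign.
\item \emph{The kernel is compared with step functions before integrating.} This removes the truncation and the summation by parts in \cite[Lemma 3.2]{O1}.
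\item \emph{The lower bound uses an explicit average and one weak limit.} They replace the discrete convolutions and the description of $\E[f]$ by disjoint families of open sets. Smoothing by such averages is a familiar device; a similar one appears in \cite{AKS}.
\end{itemize}

Section~\ref{s:prelim} contains the definitions and, for completeness, the proofs of two classical facts on which \cite{O1} also depends. The theorems are proved in Section~\ref{s:proofs}. Section~\ref{s:cor} records the resulting formulas.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic notation}
The setting is that of \cite{O1}. The space $(\X,\sd)$ is separable, locally complete, connected, and has more than one point. The measure $\m$ is Borel and locally finite. We identify Borel measures with Borel-regular outer measures. Balls $B(x,r)$ are closed, and $B(S,r)\coloneqq\{x\mid\dist(x,S)\leq r\}$. We write $S\Subset\X$ if $S$ has positive distance from $\overline{\X}\setminus\X$, where $\overline\X$ is the completion. Such a set may be unbounded and may have infinite measure.

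All maps are Borel and essentially separably valued. A map $f$ belongs to $\Leb^p(\Omega,\Y)$ if $\sd_\Y(f,y_0)\in\Leb^p(\Omega)$ for some $y_0\in\Y$. For a real function $u$, we put $\langle u\rangle_B\coloneqq\fint_Bu\D\m$ and $\lip u(x)\coloneqq\lims_{y\to x}|u(y)-u(x)|/\sd(x,y)$. Weak convergence of measures is tested on compactly supported continuous functions.

\subsection{Elements of Sobolev calculus}
Let $u$ be a bounded Borel function on an open set $O\subseteq\X$. For open $U\subseteq O$, put
\[
\E[u](U)\coloneqq\inf\Big\{\limi_{n\to\infty}\int_U(\lip u_n)^p\D\m\Bigm| u_n\text{ locally Lipschitz on }U,\ u_n\to u\text{ in }\Leb^p_{Loc}(U)\Big\}.
\]
For arbitrary $S\subseteq O$, let $\E[u](S)$ be the infimum of $\E[u](U)$ over open $U\supseteq S$. The following fact is standard; the case $p=1$ is \cite[Theorem 3.4]{Mir}.

\begin{prop}\label{p:measure}
If $\X$ is locally compact, then $\E[u]$ is a Borel-regular outer measure.
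\end{prop}
\begin{proof}
On open sets, $\E[u]$ is monotone, and it is superadditive on disjoint ones. By Carath\'eodory's criterion, it suffices to prove subadditivity for a countable union $U=\bigcup_{i\geq1}U_i$ of open sets of finite energy. Fix $\varepsilon>0$. On $U_i$ choose an approximating sequence $(v_{i,n})_n$ such that $(\lip v_{i,n})^p\m$ converges weakly to a measure $\nu_i$ of mass at most $\E[u](U_i)+2^{-i}\varepsilon$. Let $(\eta_j)$ be any locally finite Lipschitz partition of unity on $U$ with $\eta_j$ compactly supported in some $U_{i(j)}$. Put $v_j\coloneqq v_{i(j),n(j)}$ and $v\coloneqq\sum_j\eta_jv_j$. Then
\[
\lip v\leq\sum_j\eta_j\lip v_j+\sum_j|v_j-u|\lip\eta_j .
\]
If the indices $n(j)$ are large, both $v-u$ and the second sum have $\Leb^p$ norm below $\varepsilon$. By Jensen's inequality, the $p$-th power of the first sum then has integral at most $\sum_i\nu_i(U_i)+\varepsilon$. Now let $\varepsilon\searrow0$.
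\end{proof}

\begin{defi}
The \textbf{Cheeger $p$-energy} $\E[f]$ of a map $f\colon O\to\Y$ is the least Borel measure on $O$ that majorizes $\E[\phi\circ f]$ for all bounded $1$-Lipschitz $\phi\colon\Y\to\R$. The space $\mathrm{W}^{1,p}(\X,\Y)$ consists of those $f\in\Leb^p(\X,\Y)$ for which $\E[f]=g\m$ with $g\in\Leb^1(\X)$.
\end{defi}

\begin{defi}\label{d:ext}
An open set $\Omega$ has the \textbf{strong $p$-extension property} if the following holds for every $\Y$ and every $f\in\Leb^p(\Omega,\Y)$ with $\E[f](\Omega)<+\infty$. There are an isometric embedding $\iota$ of $\Y$ into a metric space $\Z$ and a map $F\in\Leb^p(\X,\Z)$ such that $F=\iota\circ f$ a.e.\ in $\Omega$, $\E[F](\X)<+\infty$, and $\E[F](B(\Omega,r))\to\E[F](\Omega)$ as $r\searrow0$.
\end{defi}

\subsection{Doubling and Poincar\'e conditions}
\begin{defi}
The space $\X$ is \textbf{internally doubling} and has an \textbf{internal $p$-Poincar\'e inequality} if there are constants $C_D$, $C_P$, and $\lambda\geq1$ with the following property. For each $S\Subset\X$ there is $R>0$ such that, for all $x\in B(S,R)$, $t\in(0,R]$, and Lipschitz $u\colon\X\to\R$,
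\begin{gather}
0<\m(B(x,2t))\leq C_D\,\m(B(x,t))<+\infty,\label{e:D}\\
\fint_{B(x,t)}\big|u-\langle u\rangle_{B(x,t)}\big|\D\m\leq C_P\,t\Big(\fint_{B(x,\lambda t)}(\lip u)^p\D\m\Big)^{1/p}.\label{e:P}
\end{gather}
\end{defi}

We assume this from now on. After decreasing $R$, the balls $B(x,t)$ above are complete and, by \eqref{e:D}, totally bounded; so they are compact. Taking one-point sets for $S$, we see that $\X$ is locally compact and that $\m$ is doubling at small scales at each point. The latter implies the Lebesgue differentiation theorem \cite[Section 3.4]{HKST}: if $u\in\Leb^1_{Loc}(\X)$, then $\fint_{B(x,t)}|u-u(x)|\D\m\to0$ as $t\searrow0$ for a.e.\ $x$.

We fix a nonempty open set $\Omega\Subset\X$ and such a radius $R$ for $S=\Omega$. A radius is called \emph{small} if it does not exceed $R/(8\lambda)$. The letter $C$ denotes varying constants that depend only on $p,C_D,C_P,\lambda$ and the constant $C_M$ below.

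\subsection{Requirements for mollifiers}
Put $\sigma(\delta,x,r)\coloneqq\sup\{\rho_\delta(x,y)\mid\sd(x,y)>r\}$, with $\sup\emptyset=0$. Given $r>0$ and $h>1$, let $r_k\coloneqq rh^{-k}$ for $k\geq0$, and let
\begin{gather*}
a_0\coloneqq\sigma(\delta,x,r_0),\qquad a_k\coloneqq\sigma(\delta,x,r_k)-\sigma(\delta,x,r_{k-1})\quad(k\geq1),\\
\Pi_k=\Pi_k(\delta,x,r,h)\coloneqq a_k\,r_k^p\,\m(B(x,r_k)).
\end{gather*}
We use the following conditions.
\begin{itemize}
\item[(M1)] For each $r>0$, as $\delta\searrow0$, we have $\sigma(\delta,x,r)\to0$ for every $x$, and
\[
\omega(\delta,r)\coloneqq\sup_{x\in\X}\int_{\X\setminus B(x,r)}\big(\rho_\delta(x,y)+\rho_\delta(y,x)\big)\D\m(y)\to0 .
\]
\item[(M2)] If $0<\sd(x,y)\leq\sd(x,y')$, then $\rho_\delta(x,y)\geq\rho_\delta(x,y')$.
\item[(M3)] There is $C_M\geq1$ such that, for $h=2$ and every nonempty $S\Subset\X$,
\[
\limi_{r\searrow0}\limi_{\delta\searrow0}\sum_{k\geq0}\inf_{x\in S}\Pi_k\geq\frac1{C_M},\qquad
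\lims_{r\searrow0}\lims_{\delta\searrow0}\sum_{k\geq0}\sup_{x\in S}\Pi_k\leq C_M .
\]
\item[(M4)] There is a Borel function $\Theta\colon\X\to[0,+\infty)$ such that
\[
\lim_{h\searrow1}\esup_{x\in\X}\eta(x,h)=0,\qquad\text{where}\quad
\eta(x,h)\coloneqq\lims_{r\searrow0}\lims_{\delta\searrow0}\Big|\Theta(x)-\sum_{k\geq0}\Pi_k\Big| .
\]
\end{itemize}
Since $\X$ has no isolated points, (M2) makes $\sigma$ finite. Clearly $a_k\geq0$.

\begin{rema}
These conditions follow from conditions i)--vii) of \cite[Definition 2.9]{O1}. Conditions i) and ii) there are equivalent to (M1), because $\omega$ and $\sigma$ increase as $r$ decreases. Condition iii) gives (M2). Our $\Pi_k$ is called $\Pi_{U,k}$ there. Condition v) is (M3) with the smaller numbers $\Pi_{L,k}=a_kr_{k+1}^p\m(B(x,r_{k+1}))$ in the first inequality, and condition vii) is (M4) for both $\Pi_{U,k}$ and $\Pi_{L,k}$. Conditions iv) and vi) will not be used.
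\end{rema}

\subsection{Rectifiable spaces}
\begin{defi}
A \textbf{chart} is a bi-Lipschitz embedding $\psi$ of a Borel set $V\subseteq\X$ into some $\R^d$, $d\geq1$, such that $\psi_\#(\m|_V)$ is absolutely continuous with respect to the Lebesgue measure $\mathcal L^d$. The space $\X$ is \textbf{rectifiable} if the domains of countably many charts cover it up to a null set. The dimension may depend on the chart.
\end{defi}

Strong rectifiability \cite{GP,GT} requires, for every $\varepsilon>0$, such a cover by $(1+\varepsilon)$-bi-Lipschitz charts.

We need the following weak form of Kirchheim's theorem \cite[Theorem 2]{Kir}. The proof is the known one; compare \cite{AK}.

\begin{prop}\label{p:kir}
Let $\Phi\colon\R^d\to\ell^\infty$ be Lipschitz. For a.e.\ $z\in\R^d$ there is a seminorm $\mathsf q_z$ on $\R^d$ such that $\|\Phi(z+sv)-\Phi(z)\|/s\to\mathsf q_z(v)$ as $s\searrow0$, for every $v\in\R^d$.
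\end{prop}
\begin{proof}
By Rademacher's theorem, $\mathsf q_z(v)\coloneqq\sup_j|\nabla\Phi_j(z)\cdot v|$ is defined for a.e.\ $z$, where the $\Phi_j$ are the coordinates of $\Phi$. Fix $v$. By Fubini's theorem, for a.e.\ $z$ the function $t\mapsto\mathsf q_{z+tv}(v)$ is defined a.e.\ and has $0$ as a Lebesgue point. For such $z$ and all $j$,
\[
|\Phi_j(z+sv)-\Phi_j(z)|\leq\|\Phi(z+sv)-\Phi(z)\|\leq\int_0^s\mathsf q_{z+tv}(v)\D t .
\]
Divide by $s$, let $s\searrow0$, and take the supremum over $j$. Outside one null set, this gives the claim for all $v\in\mathbb Q^d$. It extends to all $v$ because the quotients are Lipschitz in $v$, uniformly in $s$.
\end{proof}

\section{Proofs}\label{s:proofs}

Throughout this section, (M1)--(M3) hold and $f\in\Leb^p(\Omega,\Y)$.

\subsection{Auxiliary statements}
For $x\in\Omega$, $h\geq1$, and small $s$, put
\[
\ks_{s,h}(x)\coloneqq\frac{1}{s^p\,\m(B(x,s))}\int_{\Omega\cap B(x,hs)}\sd_f(x,y)^p\D\m(y),\qquad\ks_s\coloneqq\ks_{s,1}.
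\]
Thus $\ks_s$ is the Korevaar--Schoen density at scale $s$. If $hs$ is small, then
\begin{equation}\label{e:ksh}
\ks_{s,h}(x)=h^p\,\frac{\m(B(x,hs))}{\m(B(x,s))}\,\ks_{hs}(x).
\end{equation}
The first lemma reduces the study of $I_\delta$ to that of these densities.

\begin{lem}\label{l:kernel}
Let $h>1$ and let $hr$ be small. Then, everywhere in $\Omega$,
\begin{equation}\label{e:kernel}
\sum_{k\geq0}\Pi_k\,\ks_{r_k}\leq I_\delta\leq T_{\delta,r}+\sum_{k\geq0}\Pi_k\,\ks_{r_k,h},
\end{equation}
where $T_{\delta,r}\to0$ pointwise and in $\Leb^1(\Omega)$ as $\delta\searrow0$.
\end{lem}
\begin{proof}
If $r_{j+1}<\sd(x,y)\leq r_j$, then $\sigma(\delta,x,r_j)\leq\rho_\delta(x,y)\leq\sigma(\delta,x,r_{j+1})$ by (M2). Since $\sigma(\delta,x,r_j)=a_0+\dots+a_j$, this says that
\[
\sum_{k\geq0}a_k\chi_{B(x,r_k)}(y)\leq\rho_\delta(x,y)\leq\sum_{k\geq0}a_k\chi_{B(x,hr_k)}(y)\qquad\text{for }0<\sd(x,y)\leq r.
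\]
Multiply by $\sd_f(x,y)^p$ and integrate over $y\in\Omega\cap B(x,r)$. We get \eqref{e:kernel}, where $T_{\delta,r}(x)$ is the part of the integral $I_\delta(x)$ taken over $\Omega\setminus B(x,r)$.

Choose $y_0$ with $b\coloneqq\sd_\Y(f,y_0)^p\in\Leb^1(\Omega)$. From $\sd_f(x,y)^p\leq2^p(b(x)+b(y))$ we obtain
\[
T_{\delta,r}(x)\leq2^p\big(\omega(\delta,r)b(x)+\sigma(\delta,x,r)\|b\|_1\big),\qquad\|T_{\delta,r}\|_1\leq2^p\omega(\delta,r)\|b\|_1 .
\]
Both bounds tend to zero by (M1).
\end{proof}

\begin{rema}
In the arXiv text of \cite[Lemma 3.2]{O1}, a shift of the index puts the left-hand sum of \eqref{e:kernel} in the place of the upper bound. The dilation by $h$ on the right corrects this.
\end{rema}

For a locally finite measure $\nu$ and a Borel set $E$, put
\[
\cA_t\nu(x)\coloneqq\frac{\nu(B(x,t))}{\m(B(x,t))},\qquad
\cR_s\nu\coloneqq\sum_{k\geq0}2^{-k-1}\cA_{2^{1-k}\lambda s}\,\nu,\qquad
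D_t(E,z)\coloneqq\frac{\m(E\cap B(z,t))}{\m(B(z,t))}.
\]
Note that $\cR_s\nu$ is a convex combination of averages $\cA_t\nu$ with $t\leq2\lambda s$. Let $E\subseteq B(\Omega,R)$ and $t\leq R$. If $x\in E\cap B(z,t)$, then $\m(B(z,t))\leq C_D\m(B(x,t))$. So Tonelli's theorem gives
\begin{equation}\label{e:tonelli}
\int_E\cA_t\nu\D\m=\int_\X\int_{E\cap B(z,t)}\frac{\D\m(x)}{\m(B(x,t))}\D\nu(z)\leq C_D\int_\X D_t(E,z)\D\nu(z).
\end{equation}
In particular, for $x\in\Omega$ and small $s$,
\begin{equation}\label{e:ball}
\int_{B(x,s)}\cR_s\nu\D\m\leq C_D\,\nu(B(x,3\lambda s)).
\end{equation}

The second lemma is a version of \cite[Lemma 3.3]{O1}. It is our only use of the Poincar\'e inequality.

\begin{lem}\label{l:point}
Let $F\colon\X\to\Z$ be a map whose energy $\mu\coloneqq\E[F]$ is a finite measure. There is a Borel set $Q$ of full measure such that, for small $s$, $x\in Q\cap\Omega$, and $y\in Q\cap B(x,s)$,
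\begin{equation}\label{e:point}
\sd_F(x,y)^p\leq Cs^p\big(\cR_s\mu(x)+\cR_s\mu(y)\big).
\end{equation}
\end{lem}
\begin{proof}
Off a null set, $F$ takes values in the closure of a sequence $(z_j)$. There $\sd_F(x,y)$ is the supremum of $|u(x)-u(y)|$ over the countably many functions $u=\min\{\sd_\Z(F,z_j),N\}$, $j,N\in\mathbb N$. Remove a further null set, so that the remaining set $Q$ consists of Lebesgue points of all these functions. It suffices to estimate $|u(x)-u(y)|$ for one of them.

Let $\xi\in\{x,y\}$ and $t\leq2s$. A locally Lipschitz function on an open set $U\supseteq B(\xi,\lambda t)$ agrees near this compact ball with a Lipschitz function on $\X$, by McShane's extension. So \eqref{e:P} applies to the sequences that define $\E[u](U)$. Passing to the limit, taking the infimum over $U$, and using $\E[u]\leq\mu$, we get
\begin{equation}\label{e:Pmu}
\fint_{B(\xi,t)}\big|u-\langle u\rangle_{B(\xi,t)}\big|\D\m\leq C_P\,t\,\big(\cA_{\lambda t}\mu(\xi)\big)^{1/p}.
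\end{equation}
Put $t_k\coloneqq2^{1-k}s$. By \eqref{e:D}, \eqref{e:Pmu}, and Jensen's inequality,
\[
\sum_{k\geq0}\big|\langle u\rangle_{B(\xi,t_{k+1})}-\langle u\rangle_{B(\xi,t_k)}\big|
\leq Cs\sum_{k\geq0}2^{-k-1}\big(\cA_{\lambda t_k}\mu(\xi)\big)^{1/p}\leq Cs\big(\cR_s\mu(\xi)\big)^{1/p}.
\]
For $\xi=x$ this bounds $|u(x)-\langle u\rangle_{B(x,2s)}|$, and for $\xi=y$ it bounds $|u(y)-\langle u\rangle_{B(y,s)}|$. Finally, $B(y,s)\subseteq B(x,2s)\subseteq B(y,4s)$, so \eqref{e:D} and \eqref{e:Pmu} give $|\langle u\rangle_{B(y,s)}-\langle u\rangle_{B(x,2s)}|\leq Cs(\cR_s\mu(x))^{1/p}$. Add the three estimates.
\end{proof}

\subsection{The first result}
We begin with the upper bound that is used in both theorems.

\begin{prop}\label{p:upper}
Let $F$ and $\mu$ be as in Lemma~\ref{l:point}, with $F=\iota\circ f$ a.e.\ in $\Omega$ for an isometric embedding $\iota$. Let $E\subseteq\Omega$ be a Borel set such that $D_t(E,z)\to0$ as $t\searrow0$ for $\mu$-a.e.\ $z\in\X\setminus E$. Then
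\[
\lims_{s\searrow0}\int_E\ks_s\D\m\leq C\mu(E)\qquad\text{and}\qquad\lims_{\delta\searrow0}\int_EI_\delta\D\m\leq C\mu(E).
\]
\end{prop}
\begin{proof}
Average \eqref{e:point} over $y\in B(x,s)$. By \eqref{e:ball} and \eqref{e:D}, we get $\ks_s\leq C(\cR_s\mu+\cA_{4\lambda s}\mu)$ a.e.\ in $\Omega$. Hence \eqref{e:tonelli} and dominated convergence yield
\[
\lims_{s\searrow0}\int_E\ks_s\D\m\leq C\lims_{t\searrow0}\int_E\cA_t\mu\D\m\leq C\lims_{t\searrow0}\int_\X D_t(E,z)\D\mu(z)\leq C\mu(E).
\]
By \eqref{e:kernel} with $h=2$, \eqref{e:ksh}, and \eqref{e:D},
\[
\int_EI_\delta\D\m\leq\|T_{\delta,r}\|_1+2^pC_D\Big(\sum_{k\geq0}\sup_{x\in\Omega}\Pi_k\Big)\sup_{s\leq2r}\int_E\ks_s\D\m .
\]
Let $\delta\searrow0$, then $r\searrow0$, and use (M3).
\end{proof}

The lower bound requires no extension of $f$.

\begin{prop}\label{p:lower}
We have $\E[f](\Omega)\leq C\limi_{\delta\searrow0}\int_\Omega I_\delta\D\m$.
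\end{prop}
\begin{proof}
By \eqref{e:kernel} with $h=2$, we have $\int_\Omega I_\delta\D\m\geq\big(\sum_k\inf_{x\in\Omega}\Pi_k\big)\inf_{s\leq r}\int_\Omega\ks_s\D\m$. So (M3) gives
\[
\ell\coloneqq\limi_{s\searrow0}\int_\Omega\ks_s\D\m\leq C_M\limi_{\delta\searrow0}\int_\Omega I_\delta\D\m .
\]
We may assume that $\ell<+\infty$. Choose $s_n\searrow0$ realizing $\ell$ and such that $\ks_{s_n}\m$ converges weakly on the locally compact space $\Omega$ to a measure $\nu$. Then $\nu(\Omega)\leq\ell$. By the definition of $\E[f]$, it is enough to show that $\E[u]\leq C\nu$ for every $u=\phi\circ f$ with $\phi$ bounded and $1$-Lipschitz.

Let $U$ be open with compact closure $\overline U\subseteq\Omega$, and let $s$ be small with $B(U,2s)\subseteq\Omega$. For $x\in U$ put
\[
\tau(x,y)\coloneqq\big(s-\sd(x,y)\big)_+,\qquad W(x)\coloneqq\int\tau(x,y)\D\m(y),\qquad u_s(x)\coloneqq\frac1{W(x)}\int\tau(x,y)u(y)\D\m(y).
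\]
Since $\tau$ is $1$-Lipschitz in $x$ and $W>0$, the function $u_s$ is locally Lipschitz. Fix $x\in U$, and write $B\coloneqq B(x,s)$ and $\beta\coloneqq\int_B|u-u(x)|\D\m$. Then $u_s-u(x)=N/W$, where $N\coloneqq\int\tau(\cdot,y)(u(y)-u(x))\D\m(y)$. At the point $x$,
\[
|N|\leq s\beta,\qquad\lip N\leq\beta,\qquad W\geq\frac s2\,\m(B(x,s/2))\geq\frac{s\,\m(B)}{2C_D},\qquad\lip W\leq\m(B).
\]
For the two slopes, note that $\tau(x',\cdot)-\tau(x,\cdot)$ vanishes outside $B(x,s+\sd(x,x'))$, and these balls decrease to $B$ as $x'\to x$. The quotient rule and H\"older's inequality now give
\[
\frac{|u_s(x)-u(x)|}{s}+\lip u_s(x)\leq\frac{C\beta}{s\,\m(B)}\leq C\,\ks_s(x)^{1/p}.
\]
Thus $u_{s_n}\to u$ in $\Leb^p(U)$, and $\E[u](U)\leq C\lims_n\int_{\overline U}\ks_{s_n}\D\m\leq C\nu(\overline U)$. By exhaustion and Proposition~\ref{p:measure}, $\E[u]\leq C\nu$ on all open subsets of $\Omega$. By outer regularity, the same holds on all subsets.
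\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
The lower bound is Proposition~\ref{p:lower}. For the upper bound, we may assume that $\E[f](\Omega)<+\infty$. Take $F$ from Definition~\ref{d:ext} and put $\mu\coloneqq\E[F]$. Then $\mu(\overline\Omega\setminus\Omega)=0$, and $D_t(\Omega,z)\to0$ for every $z\notin\overline\Omega$. So Proposition~\ref{p:upper} applies to $E=\Omega$.

It remains to see that $\mu(\Omega)\leq\E[f](\Omega)$. For bounded $1$-Lipschitz $\phi\colon\Z\to\R$, the measures $\E[\phi\circ F]$ and $\E[\phi\circ\iota\circ f]$ agree on subsets of $\Omega$. Hence the measure $S\mapsto\E[f](S\cap\Omega)+\mu(S\setminus\Omega)$ majorizes every $\E[\phi\circ F]$, and therefore majorizes $\mu$.
\end{proof}

\subsection{The second result}
Now let $\X$ be rectifiable, let $f\in\mathrm W^{1,p}(\X,\Y)$, and write $\mu\coloneqq\E[f]=g\m$. We apply the preceding statements with $F=f$.

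\begin{prop}\label{p:blowup}
For a.e.\ $x\in\Omega$ there are $d\in\mathbb N$, $\theta\in(0,+\infty)$, and $e(x)\in[0,+\infty)$ such that
\[
s^{-d}\,\m(B(x,s))\to\theta\qquad\text{and}\qquad\ks_s(x)\to e(x)\qquad\text{as }s\searrow0 .
\]
\end{prop}
\begin{proof}
\emph{Lipschitz pieces.} At each Lebesgue point $x\in\Omega$ of $g$ we have $\cR_s\mu(x)\to g(x)$. So almost all of $\Omega$ is covered by the Borel sets
\[
\{x\in Q\cap\Omega\mid\cR_{2^{-n}}\mu(x)\leq N\text{ for all }n\geq N\},
\]
where $N\in\mathbb N$ and $2^{-N}$ is small. On each of them $f$ is locally Lipschitz: use \eqref{e:point} with $s=2^{-n}$ and $s/2<\sd(x,y)\leq s$. By rectifiability and inner regularity, almost all of $\Omega$ is therefore covered by countably many compact sets $V\subseteq Q\cap\Omega$ such that $f|_V$ is Lipschitz and $V$ carries a chart $\psi\colon V\to\R^d$. Fix one of them.

\emph{The part of the ball outside $V$.} Almost every $x\in V$ is a density point of $V$ and a Lebesgue point of $g$. For such $x$ put $\nu\coloneqq|g-g(x)|\,\m$, so that $\cR_s\mu\leq g(x)+\cR_s\nu$. By \eqref{e:point}, \eqref{e:ball}, and \eqref{e:D},
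\begin{equation}\label{e:outside}
\begin{split}
\int_{B(x,s)\setminus V}\frac{\sd_f(x,y)^p}{s^p}\D\m(y)&\leq C\big(\cR_s\mu(x)+g(x)\big)\,\m\big(B(x,s)\setminus V\big)+C\nu\big(B(x,3\lambda s)\big)\\
&=o\big(\m(B(x,s))\big).
\end{split}
\end{equation}

\emph{The part inside $V$.} Embed the compact spaces $V$ and $f(V)$ isometrically in $\ell^\infty$. Extend $\psi^{-1}$ and $f\circ\psi^{-1}$, coordinate by coordinate, to Lipschitz maps $\Gamma,\Phi\colon\R^d\to\ell^\infty$. Write $\psi_\#(\m|_V)=w\mathcal L^d$, with $w=0$ outside $\psi(V)$. For $\m$-a.e.\ $x\in V$, the point $z\coloneqq\psi(x)$ is a Lebesgue point of $w$ with $0<w(z)<+\infty$, and Proposition~\ref{p:kir} applies at $z$ to both maps. Thus there are seminorms $\mathsf n$ and $\mathsf q$ such that, for all $v\in\R^d$,
\[
\mathsf n_s(v)\coloneqq\frac{\|\Gamma(z+sv)-\Gamma(z)\|}{s}\to\mathsf n(v),\qquad
\mathsf q_s(v)\coloneqq\frac{\|\Phi(z+sv)-\Phi(z)\|}{s}\to\mathsf q(v).
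\]
Let $L$ be a Lipschitz constant for $\psi$, and put $G\coloneqq\{v\mid|v|\leq L,\ \mathsf n(v)\leq1\}$. The substitution $\psi(y)=z+sv$ gives
\begin{equation}\label{e:inside}
\frac1{s^d}\int_{B(x,s)\cap V}\frac{\sd_f(x,y)^p}{s^p}\D\m(y)=\int_{|v|\leq L}\chi_{\{\mathsf n_s\leq1\}}(v)\,\mathsf q_s(v)^p\,w(z+sv)\D v\longrightarrow w(z)\int_G\mathsf q^p\D v .
\end{equation}
Indeed, $w(z+s\,\cdot)\to w(z)$ in $\Leb^1(\{|v|\leq L\})$. The other factors are uniformly bounded and converge off the set $\{\mathsf n=1\}$, which is null because it meets each ray from the origin at most once.

The same computation without the factor $\mathsf q_s^p$ gives $s^{-d}\m(B(x,s)\cap V)\to\theta\coloneqq w(z)\mathcal L^d(G)$. Here $\theta>0$, since $G$ is a neighborhood of the origin. As $x$ is a density point of $V$, also $s^{-d}\m(B(x,s))\to\theta$. Together with \eqref{e:outside} and \eqref{e:inside}, this shows that $\ks_s(x)\to e(x)\coloneqq\fint_G\mathsf q^p\D v$.
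\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
Put $\epsilon_p[f]\coloneqq\Theta e$, and fix a sequence $h_j\searrow1$. By (M4), almost every $x\in\Omega$ satisfies both $\eta(x,h_j)\to0$ and the conclusion of Proposition~\ref{p:blowup}. For such $x$, formula \eqref{e:ksh} gives $\ks_{s,h}(x)\to h^{p+d}e(x)$ as $s\searrow0$. In \eqref{e:kernel} all the radii $r_k$ are at most $r$. So, letting $\delta\searrow0$ and then $r\searrow0$, we get for large $j$
\[
\big(\Theta(x)-\eta(x,h_j)\big)e(x)\leq\limi_{\delta\searrow0}I_\delta(x)\leq\lims_{\delta\searrow0}I_\delta(x)\leq\big(\Theta(x)+\eta(x,h_j)\big)h_j^{p+d}e(x).
\]
Letting $j\to\infty$ proves the convergence almost everywhere.

Since $\mu\ll\m$, the Lebesgue differentiation theorem shows that Proposition~\ref{p:upper} applies to \emph{every} Borel set $E\subseteq\Omega$. Fix any sequence $\delta_n\to0$. The choice $E=\Omega$ and Fatou's lemma give $\epsilon_p[f]\in\Leb^1(\Omega)$. Let $\kappa>0$. Apply Egorov's theorem and inner regularity to the finite measure $(g+\epsilon_p[f])\m$ on $\Omega$. We obtain a compact set $H\subseteq\Omega$ on which $I_{\delta_n}\to\epsilon_p[f]$ uniformly and such that $\int_{\Omega\setminus H}(g+\epsilon_p[f])\D\m<\kappa$. Since $\m(H)<+\infty$, Proposition~\ref{p:upper} with $E=\Omega\setminus H$ gives
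\[
\lims_{n\to\infty}\int_\Omega\big|I_{\delta_n}-\epsilon_p[f]\big|\D\m\leq\int_{\Omega\setminus H}\big(Cg+\epsilon_p[f]\big)\D\m\leq C\kappa .
\]
As $\kappa$ and $(\delta_n)$ are arbitrary, $I_\delta\to\epsilon_p[f]$ in $\Leb^1(\Omega)$.
\end{proof}

\section{Corollaries}\label{s:cor}

The proof also identifies the limit and gives the Korevaar--Schoen energy density. On strongly rectifiable spaces, the existence of this density is due to \cite{GT} for $p>1$ and to \cite{O1} for $p=1$.

\begin{cor}
Let $\X$, $\Omega$, and $f$ be as in Theorem~\ref{t:2}. Then $\ks_s\to e$ almost everywhere and in $\Leb^1(\Omega)$ as $s\searrow0$. For a.e.\ $x\in\Omega$, let $\mathsf n$ and $\mathsf q$ be the metric differentials of $\psi^{-1}$ and $f\circ\psi^{-1}$ at $\psi(x)$ found in the proof of Proposition~\ref{p:blowup}. Then $\mathsf n$ is a norm, and for every family satisfying {\rm(M1)--(M4)},
\[
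\epsilon_p[f](x)=\Theta(x)\,e(x),\qquad e(x)=\fint_{\{\mathsf n\leq1\}}\mathsf q(v)^p\D v .
\]
\end{cor}
\begin{proof}
The first estimate of Proposition~\ref{p:upper} involves no mollifiers. With it, the Egorov argument above applies to $\ks_s$ in place of $I_\delta$. Next, the limit $\theta=w(z)\mathcal L^d(G)$ does not change when $L$ is increased. Hence $\{\mathsf n\leq1\}$ differs from $G$ by a null set, which gives the formula. In particular, this set has finite measure, so $\mathsf n$ is a norm.
\end{proof}

\begin{rema}
Theorem~\ref{t:2} covers spaces that \cite[Theorem 1.2]{O1} does not. An example is the plane with the maximum norm and the Lebesgue measure. It is not strongly rectifiable: differentiating a $(1+\varepsilon)$-bi-Lipschitz chart would give a linear $(1+\varepsilon)$-bi-Lipschitz embedding into a Euclidean space, and the parallelogram law excludes this for $\varepsilon$ near zero.
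\end{rema}

\end{document}
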